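\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Dim}{\mathrm{Dim}_{\mathbb{H}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\St}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Valleys of the parabolic Anderson equation]{A Short Proof of the Phase Transition for the Valleys of the Parabolic Anderson Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the $(1+1)$-dimensional parabolic Anderson equation with initial data bounded away from zero and infinity. Ghosal and Yi proved that the set $\{u(t,x)<e^{-\gamma t}\}$, stretched exponentially in time, has macroscopic Hausdorff dimension $2$ if $0<\gamma<\frac1{24}$ and $1$ if $\gamma>\frac1{24}$. We deduce their theorem from the law of large numbers for the free energy, using Jensen's inequality, the ergodic theorem and one shift of the noise. No large-time tail bound, line ensemble, correlation inequality or localization is needed as an input. The main step shows that a spatial average of $\log u$ dominates a random walk with nearly deterministic steps.
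\end{abstract}

\maketitle

\section{Introduction}

Let $\dot W$ be space-time white noise, and let $u$ be the mild solution of
\begin{equation}\label{eq:SHE}
\begin{cases}
\partial_t u(t,x)=\frac12\partial_x^2u(t,x)+u(t,x)\dot W(t,x), & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R.
\end{cases}
\end{equation}
Throughout, $u_0$ is a nonrandom measurable function such that, for some $\kappa\ge1$,
\begin{equation}\label{eq:data}
\kappa^{-1}\le u_0(x)\le\kappa\qquad\text{for all }x\in\R.
\end{equation}
This problem, the parabolic Anderson equation, is well posed \cite{BC95}. Its solution is positive \cite{Mue91}, and $\log u$ is the Cole--Hopf solution of the Kardar--Parisi--Zhang (KPZ) equation.

At large times $u$ is intermittent: it has rare tall peaks and is exponentially small at most places. Khoshnevisan, Kim and Xiao \cite{KKX17,KKX18} measured the peaks with the macroscopic Hausdorff dimension $\Dim$ of Barlow and Taylor \cite{BT92} (Definition~\ref{def:dim}) and found them to be multifractal. Ghosal and Yi \cite{GY21} asked the same question about the valleys. Later work on small values of $u$ includes bounds on the width of a valley \cite{KKM24} and the asymptotics of the spatial minimum at a fixed time \cite{Pu26}.

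For $\gamma,\beta>0$, define the valleys and the stretching map by
\[
\V(\gamma):=\big\{(t,x)\in(e,\infty)\times\R:\ u(t,x)<e^{-\gamma t}\big\},
\qquad \St_\beta(t,x):=\big(e^{t/\beta},x\big).
\]
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{Ghosal and Yi \cite[Theorem~1.1]{GY21}}]\label{thm:main}
Assume \eqref{eq:data} and let $\beta>0$.
\begin{itemize}
\item[(a)] If $0<\gamma<\frac1{24}$, then $\Dim[\St_\beta(\V(\gamma))]=2$ almost surely.
\item[(b)] If $\gamma>\frac1{24}$, then $\Dim[\St_\beta(\V(\gamma))]=1$ almost surely.
\end{itemize}
\end{theorem}

The proof in \cite{GY21} is the only earlier one that we know. It rests on the upper and lower tail bounds of Corwin and Ghosal \cite{CG20a,CG20b}, on estimates derived from the KPZ line ensemble \cite{CGH21,DG23}, on an FKG inequality \cite{CQ13}, and on the independent local approximations of $u$ built in \cite{KKX18}. We use none of these. We quote standard properties of the fundamental solution on bounded time intervals (Proposition~\ref{prop:green}), and one statement about large times: the logarithm of the fundamental solution at the origin, divided by $t$, tends to $-\frac1{24}$ in probability \cite{ACQ11}. That statement identifies the critical value. No rate of convergence is needed in it.

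Part (b) also requires that $u$ take arbitrarily small values with positive probability. The short argument for this gives an explicit bound at no extra cost.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:data}. For all $t,r>0$ and $x\in\R$,
\[
\P\big(u(t,x)\le 6\kappa e^{-r}\big)\ge\tfrac14\exp\big(-3r^{5/2}t^{-1/2}\big).
\]
\end{theorem}

\begin{remark}
Taking $r=\gamma t+\log(6\kappa)$ gives $\P(u(t,x)\le e^{-\gamma t})\ge e^{-ct^2}$ for $t\ge1$, with $c=c(\gamma,\kappa)$. The bound in \cite[Theorem~1.4]{GY21} is $e^{-ct^{4+\epsilon}}$, and the exponent $2$ is the one predicted there. Our method is a known one: shift the noise and compute the shifted mean. Pu \cite[Section~4]{Pu26} uses it with an optimized shift to find the sharp constant as $r\to\infty$ at fixed $t$; see also Lin and Tsai \cite{LT21}. Here a shift that is constant on a rectangle suffices.
\end{remark}

\subsection{Proof Ideas}

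For $\gamma<\frac1{24}$, a given point at a large time lies in $\V(\gamma)$ with probability close to one. By Fubini's theorem the valleys then fill a fixed proportion of the area at infinitely many scales, which forces dimension $2$. No decorrelation between different points is involved.

For $\gamma>\frac1{24}$ we keep the geometric picture of \cite{GY21}. A single time slice already has dimension $1$; we get this from the ergodic theorem. In the other direction, the stretched valleys stay in a thin strip along the space axis. This is the real difficulty. Since $\beta$ is arbitrary, the probability that a bounded box at time $t$ meets $\V(\gamma)$ has to decay faster than every exponential in $t$.

To prove this, we average $\log u$ over $[0,M]$ and observe it at the times $0,T,2T,\dots$. By Jensen's inequality, the increments of this average dominate an i.i.d.\ sequence. If $T$ is large, the mean step is about $-T/24$. If $M$ is then taken large, the ergodic theorem makes the steps nearly deterministic. This controls all negative moments of $u$, uniformly over a box. That many parallel routes make a lower tail superexponentially small is a classical principle; see Kesten \cite{Kes86} for its analogue in first passage percolation and Ben-Ari \cite{BA09} for lattice polymers. In the form used here, the routes need not be disjoint or independent.

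\subsection*{Outline}
Section~\ref{sec:prelim} lists the quoted results, states two consequences of them, and defines the dimension. Section~\ref{sec:valleys} proves Theorem~\ref{thm:main}. Section~\ref{sec:tail}, which does not depend on Section~\ref{sec:valleys}, proves Theorem~\ref{thm:lower} and the two consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fundamental Solution \& Free Energy}

Let $p_t(x):=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. For $0\le s<t$, let $Z(s,y;t,x)$ be the value at $(t,x)$ of the solution started from $\delta_y$ at time $s$. Put
\[
F_t(y):=\log\frac{Z(0,0;t,y)}{p_t(y)}.
\]

\begin{proposition}[Standard properties of $Z$]\label{prop:green}
The field $Z$ has a jointly continuous, strictly positive version with the following properties.
\begin{itemize}
\item[(i)] Almost surely, for all $0\le r<s<t$ and $x,z\in\R$,
\[
Z(r,z;t,x)=\int_\R Z(r,z;s,y)Z(s,y;t,x)\,dy,\qquad u(t,x)=\int_\R u_0(y)Z(0,y;t,x)\,dy.
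\]
\item[(ii)] The field $Z(s,\cdot\,;t,\cdot)$ is a measurable function of the noise in $[s,t]\times\R$. Translating the noise in time or space translates $Z$ accordingly.
\item[(iii)] The law of $F_t(y)$ does not depend on $y$, and $\E e^{F_t(y)}=1$.
\item[(iv)] For every compact box $K\subset\R\times(0,\infty)\times\R$ and every $q>0$,
\[
\E\sup_{(y,t,x)\in K}Z(0,y;t,x)^{-q}<\infty.
\]
\end{itemize}
\end{proposition}

For the construction and (i)--(iii), see \cite[Section~3]{AKQ14} and \cite[Section~2]{AJRS22}. Property (iv) follows from two standard bounds. Write $Z_a:=Z(0,y;t,x)$ for $a=(y,t,x)\in K$. For every $q\ge2$, we have $\sup_{a\in K}\|Z_a^{-1}\|_q<\infty$ by \cite[Theorem~1]{MF14}. We also have $\|Z_a-Z_b\|_q\le C_{q,K}|a-b|^{\alpha}$, with $\alpha>0$ independent of $q$; see \cite{CD14} and \cite[Section~3]{AJRS22}. By H\"older's inequality, $Z_a^{-1}-Z_b^{-1}=(Z_b-Z_a)Z_a^{-1}Z_b^{-1}$ obeys a bound of the same form, and Kolmogorov's continuity theorem gives (iv).

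Let $v$ denote the solution with initial data $1$, driven by the same noise. By (i) and \eqref{eq:data},
\begin{equation}\label{eq:v}
\kappa^{-1}v\le u\le\kappa v,\qquad v(t,x)=\int_\R v(s,y)Z(s,y;t,x)\,dy\quad(0\le s<t).
\end{equation}
The restrictions of the noise to the strips $\R_+\times[j,j+1)$, $j\in\Z$, are i.i.d., so the unit spatial shift of the noise is ergodic. By (ii), the integer spatial translates of any measurable functional of $Z$ therefore form a stationary ergodic sequence.

Our only input about large times is the following weak consequence of \cite[Corollary~1.3]{ACQ11}.

\begin{proposition}[Amir, Corwin and Quastel]\label{prop:LLN}
As $t\to\infty$, $F_t(0)/t\to-\frac1{24}$ in probability.
\end{proposition}

We use it through the next two statements. Both are known, and much stronger results follow from sharp tail estimates \cite{CG20a,CG20b,JRS22}. In Section~\ref{sec:tail} we derive them directly from Propositions~\ref{prop:green} and~\ref{prop:LLN}.

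\begin{lemma}\label{lem:L1}
As $t\to\infty$, $F_t(0)/t\to-\frac1{24}$ in $L^1$.
\end{lemma}

\begin{proposition}\label{prop:upper}
If $0<\gamma<\frac1{24}$, then $\sup_{x\in\R}\P\big(u(t,x)\ge e^{-\gamma t}\big)\to0$ as $t\to\infty$.
\end{proposition}

\subsection{Macroscopic Dimension}

\begin{definition}[\cite{BT92}, in the form used in \cite{GY21}]\label{def:dim}
Let $\mathbb V_n:=[0,e^n)\times[-e^n,e^n)$ and $\mathbb S_n:=\mathbb V_n\setminus\mathbb V_{n-1}$. For $A\subset\R_+\times\R$ and $\rho>0$, set
\[
\nu_{n,\rho}(A):=\inf\sum_i\Big(\frac{r_i}{e^n}\Big)^\rho,\qquad
\Dim[A]:=\inf\Big\{\rho>0:\ \sum_{n\ge1}\nu_{n,\rho}(A)<\infty\Big\}.
\]
The first infimum runs over finite covers of $A\cap\mathbb S_n$ by squares $[a_i,a_i+r_i)\times[b_i,b_i+r_i)$ with $a_i\ge0$ and $r_i\ge1$.
\end{definition}

Covering by unit squares shows that $\Dim[A]\le2$. For $0<\rho\le d$ we have $\nu_{n,\rho}\ge(\nu_{n,d})^{\rho/d}$, because $z\mapsto z^{\rho/d}$ is subadditive. Hence
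\begin{equation}\label{eq:criterion}
\limsup_{n\to\infty}\nu_{n,d}(A)>0\quad\Longrightarrow\quad\Dim[A]\ge d.
\end{equation}

\section{Dimension of the Valleys}\label{sec:valleys}

In this section $\A:=\St_\beta(\V(\gamma))$.

\subsection{Proof of part (a) of Theorem~\ref{thm:main}}

Let $R_n:=[e^{n-1},e^n)\times[0,e^n)\subset\mathbb S_n$, and write $|\cdot|$ for area. Each point of $R_n$ has the form $\St_\beta(t,x)$ with $t\ge\beta(n-1)$. Once $\beta(n-1)>e$, Fubini's theorem gives
\[
\E\,\frac{|R_n\setminus\A|}{|R_n|}\le\sup_{t\ge\beta(n-1)}\ \sup_{x\in\R}\P\big(u(t,x)\ge e^{-\gamma t}\big).
\]
The right side tends to $0$ by Proposition~\ref{prop:upper}. By Fatou's lemma, $\liminf_n|R_n\setminus\A|/|R_n|=0$ almost surely. Squares that cover $\A\cap\mathbb S_n$ have total area at least $|\A\cap R_n|$, so
\[
\limsup_{n\to\infty}\nu_{n,2}(\A)\ge\limsup_{n\to\infty}e^{-2n}|\A\cap R_n|=1-e^{-1}\qquad\text{a.s.}
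\]
By \eqref{eq:criterion}, $\Dim[\A]=2$ almost surely.\qed

\subsection{Proof of part (b) of Theorem~\ref{thm:main}}

Part (b) consists of the following two inequalities.

\begin{proposition}\label{prop:dimupper}
If $\gamma>\frac1{24}$ and $\beta>0$, then $\Dim[\A]\le1$ almost surely.
\end{proposition}

\begin{proposition}\label{prop:dimlower}
If $\gamma>0$ and $\beta>0$, then $\Dim[\A]\ge1$ almost surely.
\end{proposition}

The first depends on a bound for negative moments, which is the main step of the paper. We state it now and prove it last.

\begin{proposition}\label{prop:neg}
Let $\gamma>\frac1{24}$. There is $T\ge1$ with the following property. For every $q>0$ there is $C<\infty$ such that, for all integers $k\ge0$ and $j$,
\[
\E\sup_{(t,x)\in D_{k,j}}v(t,x)^{-q}\le Ce^{q\gamma kT},\qquad\text{where }D_{k,j}:=[(k+1)T,(k+2)T]\times[j,j+1].
\]
\end{proposition}

\subsubsection{Proof of Proposition~\ref{prop:dimupper}}

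Choose $\gamma'\in(\frac1{24},\gamma)$ and $q$ with $q(\gamma-\gamma')>2/\beta$, and apply Proposition~\ref{prop:neg} with $\gamma'$ in place of $\gamma$. If $D_{k,j}$ meets $\V(\gamma)$, then $\inf_{D_{k,j}}v<\kappa e^{-\gamma kT}$ by \eqref{eq:v}. Markov's inequality gives
\[
\P\big(D_{k,j}\cap\V(\gamma)\ne\varnothing\big)\le C\kappa^qe^{-q(\gamma-\gamma')kT}.
\]
For each $k$, the region $\Gamma:=\{(t,x):t\ge0,\ |x|\le e^{2t/\beta}\}$ meets $O(e^{2kT/\beta})$ of the boxes $D_{k,j}$. By the choice of $q$ and the Borel--Cantelli lemma, $\V(\gamma)\cap\Gamma$ is almost surely bounded.

A point $(s,x)\in\mathbb V_n$ with $s\ge e^{n/2}$ satisfies $|x|\le s^2$. It is therefore the image under $\St_\beta$ of a point of $\Gamma$ with $t\ge\beta n/2$. So almost surely, for all large $n$,
\[
\A\cap\mathbb S_n\subset[0,e^{n/2})\times[-e^n,e^n).
\]
At most $3e^{n/2}$ squares of side $e^{n/2}$ cover this strip. Thus $\nu_{n,\rho}(\A)\le3e^{-(\rho-1)n/2}$ for large $n$, and this is summable for every $\rho>1$.\qed

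\subsubsection{Proof of Proposition~\ref{prop:dimlower}}

We look only at time $3>e$. Let
\[
J:=\{j\in\Z_{\ge0}:\ v(3,j)<\kappa^{-1}e^{-3\gamma}\}.
\]
Theorem~\ref{thm:lower}, applied to $v$ with $r$ large, shows that $\theta:=\P(0\in J)>0$. By the ergodic theorem $J$ has density $\theta$ almost surely, so the number $N_n$ of its elements in $[e^{n-1},e^n)$ satisfies $e^{-n}N_n\to\theta(1-e^{-1})$.

For $n>3/\beta$, the corresponding $N_n$ points $(e^{3/\beta},j)$ lie in $\A\cap\mathbb S_n$, by \eqref{eq:v}. A square of side $r\ge1$ contains at most $2r$ of them. Hence $\nu_{n,1}(\A)\ge\frac12e^{-n}N_n$, and \eqref{eq:criterion} applies with $d=1$.\qed

\subsubsection{Proof of Proposition~\ref{prop:neg}}

By stationarity we may take $j=0$. For $T\ge1$ and integers $M\ge1$, $k,i\ge0$, define
\[
X_{k,i}:=\int_i^{i+1}\!\!\int_i^{i+1}\log Z\big(kT,y;(k+1)T,x\big)\,dy\,dx,\qquad
Y_k:=\frac1M\sum_{i=0}^{M-1}X_{k,i}.
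\]
By Proposition~\ref{prop:green}(ii), the variables $Y_0,Y_1,\dots$ are i.i.d.

\smallskip
\noindent\emph{Step I: choice of $T$ and $M$.}
By Proposition~\ref{prop:green}(ii)--(iv), $X_{0,0}$ is integrable and
\[
\E X_{0,0}\ge\E F_T(0)+\log p_T(1).
\]
The right side is $-T/24+o(T)$ by Lemma~\ref{lem:L1}. Fix $T\ge1$ such that $\E X_{0,0}>-\gamma T$.

Now let $q>0$. As $M\to\infty$, the ergodic theorem gives $Y_0\to\E X_{0,0}$ almost surely. Convexity, stationarity and Proposition~\ref{prop:green}(iv) give, for every $M$,
\[
\E e^{-2qY_0}\le\E e^{-2qX_{0,0}}\le\E\sup_{x,y\in[0,1]}Z(0,y;T,x)^{-2q}<\infty.
\]
So $e^{-qY_0}$ is bounded in $L^2$ uniformly in $M$, and its mean converges to $e^{-q\E X_{0,0}}<e^{q\gamma T}$. Fix $M$ such that
\begin{equation}\label{eq:step}
\E e^{-qY_0}\le e^{q\gamma T}.
\end{equation}

\smallskip
\noindent\emph{Step II: comparison with a random walk.}
Let $H_k:=\frac1M\int_0^M\log v(kT,x)\,dx$, so that $H_0=0$. Restrict the integral in \eqref{eq:v} to $[i,i+1]$ and apply Jensen's inequality:
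\[
\log v\big((k+1)T,x\big)\ge\int_i^{i+1}\Big[\log v(kT,y)+\log Z\big(kT,y;(k+1)T,x\big)\Big]dy.
\]
Integrate over $x\in[i,i+1]$ and average over $0\le i<M$. This gives $H_{k+1}\ge H_k+Y_k$, and hence
\begin{equation}\label{eq:walk}
H_k\ge Y_0+\dots+Y_{k-1}.
\end{equation}

\smallskip
\noindent\emph{Step III: from the average to the box.}
Let
\[
m_k:=\min\{Z(kT,y;t,x):\ y\in[0,M],\ (t,x)\in D_{k,0}\}.
\]
For every $(t,x)\in D_{k,0}$, by \eqref{eq:v}, Jensen's inequality and \eqref{eq:walk},
\[
v(t,x)\ge m_k\int_0^Mv(kT,y)\,dy\ge m_kMe^{H_k}\ge m_ke^{Y_0+\dots+Y_{k-1}}.
\]
The variable $m_k$ has the law of $m_0$. It depends only on the noise after time $kT$, so it is independent of $(Y_0,\dots,Y_{k-1})$. By \eqref{eq:step},
\[
\E\sup_{D_{k,0}}v^{-q}\le\E[m_0^{-q}]\,\big(\E e^{-qY_0}\big)^k\le\E[m_0^{-q}]\,e^{q\gamma kT}.
\]
The constant $\E[m_0^{-q}]$ is finite by Proposition~\ref{prop:green}(iv).\qed

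\section{Tail Estimates}\label{sec:tail}

It remains to prove Theorem~\ref{thm:lower}, Lemma~\ref{lem:L1} and Proposition~\ref{prop:upper}. The labels (i)--(iv) refer to Proposition~\ref{prop:green}.

\subsection{Proof of Theorem~\ref{thm:lower}}

By \eqref{eq:v} and stationarity, it suffices to bound the probability of the event $G:=\{v(t,0)\le6e^{-r}\}$ from below. Put
\[
L:=\sqrt{2rt},\qquad h:=\frac rt\,\mathbf 1_{[0,t]\times[-L,L]},\qquad
\mathcal E:=\exp\Big(-\int h\,dW-\frac12\|h\|_{L^2}^2\Big).
\]
Then $\E\mathcal E=1$ and $\log\E\mathcal E^2=\|h\|_{L^2}^2=2\sqrt2\,r^{5/2}t^{-1/2}$.

Let $B$ be a standard Brownian motion. Both $v(t,0)$ and $\mathcal E$ have Wiener chaos expansions of the form
\[
1+\sum_{k\ge1}\int_{0<t_1<\dots<t_k<t}\int_{\R^k}f_k\;W(dt_1\,dx_1)\cdots W(dt_k\,dx_k).
\]
For $v(t,0)$, iterating the mild equation shows that $f_k$ is the density of $(B_{t-t_1},\dots,B_{t-t_k})$ at $(x_1,\dots,x_k)$. For $\mathcal E$, the kernel is $f_k=\prod_{i=1}^k(-h(t_i,x_i))$. The It\^o isometry and the reflection principle give
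\begin{align*}
\E[\mathcal E\,v(t,0)]&=\E\exp\Big(-\int_0^th(s,B_{t-s})\,ds\Big)\\
&\le e^{-r}+\P\Big(\max_{s\le t}|B_s|>L\Big)\le e^{-r}+2e^{-L^2/(2t)}=3e^{-r}.
\end{align*}
By Markov's inequality under the probability measure $\mathcal E\,d\P$, we have $\E[\mathcal E\mathbf 1_G]\ge\frac12$. The Cauchy--Schwarz inequality yields $\P(G)\ge1/(4\,\E\mathcal E^2)$, which proves the theorem since $2\sqrt2<3$.\qed

\subsection{Proof of Lemma~\ref{lem:L1}}

Let $g(t):=\E e^{-F_t(0)}$. By (i),
\[
e^{F_{s+t}(0)}=\int_\R\frac{Z(0,0;s,y)}{p_s(y)}\cdot\frac{Z(s,y;s+t,0)}{p_t(y)}\cdot\frac{p_s(y)p_t(y)}{p_{s+t}(0)}\,dy.
\]
The third factor is a probability density in $y$. By (ii) and (iii), the first two are independent and have the laws of $e^{F_s(0)}$ and $e^{F_t(0)}$. Jensen's inequality for $z\mapsto1/z$ therefore gives $g(s+t)\le g(s)g(t)$.

By (iv), $g\le C$ on $[1,2]$ for some $C\ge1$, so $g(t)\le C^t$ for all $t\ge1$. Since $\E e^{F_t(0)}=1$,
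\[
\E e^{|F_t(0)|/t}\le\big(\E e^{|F_t(0)|}\big)^{1/t}\le(1+C^t)^{1/t}\le2C\qquad(t\ge1).
\]
Thus $\{F_t(0)/t\}_{t\ge1}$ is uniformly integrable, and Proposition~\ref{prop:LLN} finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:upper}}

The idea is that a point source in the distant past looks almost flat on $[-t,t]$. Fix $N\ge1$ with $\gamma<\frac1{24}-\frac1{2N}$, put $s:=Nt$, and let
\[
U_t:=\int_{|y|\le t}Z(s,y;s+t,0)\,dy,\qquad U_t':=\int_{|y|>t}Z(s,y;s+t,0)\,dy.
\]
By (ii), $U_t+U_t'$ has the law of $v(t,x)$ for every $x$. In view of \eqref{eq:v}, it suffices to show that $e^{\gamma t}U_t$ and $e^{\gamma t}U_t'$ tend to $0$ in probability. For the second, note that $\E U_t'=\int_{|y|>t}p_t(y)\,dy\le2e^{-t/2}$.

For the first, define the random probability measure
\[
\mu(dy):=U_t^{-1}Z(s,y;s+t,0)\mathbf 1_{\{|y|\le t\}}\,dy.
\]
By (i), $Z(0,0;s+t,0)\ge U_t\int Z(0,0;s,y)\,\mu(dy)$. Take logarithms, apply Jensen's inequality, and use $p_{s+t}(0)\le e^{t/(2N)}p_s(y)$ for $|y|\le t$. This gives
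\begin{equation}\label{eq:flat}
\frac{\log U_t}{t}\le\frac{F_{s+t}(0)}t-\int\frac{F_s(y)}t\,\mu(dy)+\frac1{2N}.
\end{equation}
By (ii), $\mu$ is independent of $F_s(\cdot)$. So (iii) and Lemma~\ref{lem:L1} give
\[
\E\bigg|\int\frac{F_s(y)}t\,\mu(dy)+\frac N{24}\bigg|\le\E\bigg|\frac{F_{Nt}(0)}t+\frac N{24}\bigg|\longrightarrow0.
\]
The right side of \eqref{eq:flat} therefore converges in probability to
\[
-\frac{N+1}{24}+\frac N{24}+\frac1{2N}=-\frac1{24}+\frac1{2N}<-\gamma.
\]
Hence $e^{\gamma t}U_t\to0$ in probability.\qed

\end{document}
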